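\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\let\Re\undefined\DeclareMathOperator{\Re}{Re}
\let\Im\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\nb}{\nabla}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ld}{\lambda}
\numberwithin{equation}{section}

\begin{document}
\title[General energy-critical NLS with non-vanishing boundary conditions]{Global well-posedness for Schr\"odinger equations with general energy-critical nonlinearities and non-vanishing boundary conditions}
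\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $i\dt u+\Delta u=f(|u|^2)u$ on $\R^n$, $n\ge3$, with $u\to1$ at infinity, is unconditionally globally well-posed in the energy space and in the larger space $1+\dot H^1$. The nonlinearity may have energy-critical growth and need not be asymptotic to a power. Besides a lower bound on the potential energy, we require only that it be repulsive along one sequence of long ranges of large amplitudes. The proof is a direct blowup analysis and does not use the global theory of the pure power equation.
\end{abstract}
\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
i\dt u+\Delta u=g(u):=f(|u|^2)u, &(t,x)\in\R\times\R^n,\quad n\ge3,\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
for functions that tend to $1$ at spatial infinity. Here $f:[0,\infty)\to\R$ is continuous and $f(1)=0$. The Hamiltonian and the pressure are
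\[
\HH(u)=\int_{\R^n}|\nb u|^2+F(|u|^2)\,dx,\qquad \Pi(\rho)=\rho f(\rho)-F(\rho),\qquad\text{where } F(\rho)=\int_1^\rho f.
\]
We write $p=\frac4{n-2}$, $2^*=p+2$, and $\dot H^1=\{v\in L^{2^*}:\nb v\in L^2\}$. The energy space is
\[
\EE=\{u\in1+\dot H^1:|u|-1\in L^2\},
\]
with the metric $\|\nb(u-u')\|_2+\||u|-|u'|\|_2$. A \emph{solution} on an interval $I$ is a function $u\in C(I;1+\dot H^1)$ that satisfies the equation in the sense of distributions.

For the Gross--Pitaevskii equation, $f(\rho)=\rho-1$, G\'erard \cite{Ge} proved global well-posedness in the energy space for $n\le3$, and for small energy when $n=4$. General subcritical nonlinearities were treated by Gallo \cite{Ga} and by Antonelli, Hientzsch, and Marcati \cite{AHM}. Large data at the critical exponent were reached by Killip, Oh, Pocovnicu, and Vi\c san \cite{KOPV}. They proved global well-posedness and unconditional uniqueness for two models: the Gross--Pitaevskii equation on $\R^4$ and the cubic-quintic equation on $\R^3$. See also \cite{KMV} and the discussion of the quintic equation in \cite{AHM}.

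These critical results use the perturbative method of \cite{TVZ}, which transfers the spacetime bounds known for the nonlinearity $|u|^pu$ \cite{CKSTT,RV,V}. The method requires $g$ to be that power up to lower order terms. Our aim is to remove this requirement, in every dimension. We assume the following.
\begin{itemize}
\item[(H1)] $g\in C^1(\C)$ in the real sense, and $|Dg(z)|\le C(1+|z|^p)$.
\item[(H2)] $F(\rho)\ge-C(1+\rho)$ for all $\rho\geq0$.
\item[(H3)] There are sequences with $a_k\to\infty$, $b_k/a_k\to\infty$, and $\delta_k\downarrow0$ such that
\[
\Pi(\rho)\ge-\delta_k\,\rho^{\frac n{n-2}}\qquad\text{for } a_k\le\rho\le b_k.
\]
\end{itemize}
Both (H2) and (H3) hold whenever $f$ is nondecreasing for large $\rho$, because $\Pi'=\rho f'$. The intervals in (H3) may be arbitrarily sparse, and no sign is imposed on the pressure between them.

\begin{theorem}\label{T:main}
Let $n\ge3$ and assume \textup{(H1)--(H3)}. Then \eqref{NLS} is globally well-posed in $1+\dot H^1$ and in $\EE$. More precisely:
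\begin{itemize}
\item[(i)] Each $u_0\in1+\dot H^1$ has a global solution. It satisfies $\nb u\in L^2_{t,\loc}L^{2^*}_x$ and $\|\nb u(t)\|_2\le Ce^{C|t|}$, where $C$ depends only on $n$, $f$, and $\|\nb u_0\|_2$. For every $T$, the map $u_0\mapsto u$ is continuous from $1+\dot H^1$ to $C([-T,T];1+\dot H^1)$.
\item[(ii)] Solutions are unconditionally unique in $C(I;1+\dot H^1)$ on any interval $I\ni0$.
\item[(iii)] If $u_0\in\EE$, then $\HH$ is conserved, $u\in C([-T,T];\EE)$, and $u-u_0\in C([-T,T];H^1)$. In these topologies $u$ and $u-u_0$ depend continuously on $u_0\in\EE$.
\end{itemize}
\end{theorem}

This contains both theorems of \cite{KOPV}. For $n=4$ their energy space is $\EE$. For $n=3$ it is a subset of $\EE$ that is stable under addition of $H^1$ functions, so (iii) applies. The main step is a continuation principle, which does not need (H2).

\begin{theorem}\label{T:cont}
Let $n\ge3$ and assume \textup{(H1)} and \textup{(H3)}. If $u$ is a solution on $[0,T^*)$ with $T^*<\infty$ and $\sup_t\|\nb u(t)\|_2<\infty$, then $u$ extends past $T^*$.
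\end{theorem}

\begin{remark}
Suppose $F(\rho)=\rho^{n/(n-2)}(2+\sin(K\log\rho))$ for large $\rho$, with $K\ne0$. No scaling limit of this nonlinearity is a power. Theorem~\ref{T:main} applies when $|K|\le\sqrt3\,p/2$. For larger $|K|$, (H1) and (H2) hold but (H3) fails, and we do not know whether all solutions are global. Thus we leave open whether (H3) can be dropped altogether. For blowup with supercritical defocusing powers and vanishing boundary conditions, see \cite{MRRS,BCGS}. We do not study scattering.
\end{remark}

To prove Theorem~\ref{T:cont}, we rescale a putative blowup solution inside the ranges given by (H3) and take a weak limit. The limit is a nonzero global weak solution with no incoming or outgoing radiation, and the defect in its momentum equation has a favorable sign. Section~\ref{S:rigid} shows that no such object exists, and Section~\ref{S:global} constructs it. The limit is not required to have a precompact orbit. For this reason we need no induction on energy, profile decomposition, or stability theory.

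Several ideas come from the pure power theory. The use of local mass conservation to count concentration scales is due to Bourgain \cite{B} and Tao \cite{T05}. Duhamel formulas without a free term appear in \cite{TVZ08}. Killip and Vi\c san \cite{KV10} used them to gain decay and then finite mass for $n\ge5$, and we follow their scheme in those dimensions; for the double Duhamel argument see also \cite{CKSTT,T07}. The interaction Morawetz inequality is from \cite{CKSTT04,TVZ}, and its frequency localization is from \cite{CKSTT}. For $n=3,4$ we control the localization errors by a maximal function in time, in the spirit of \cite{KV12}. We measure it in a uniformly local $L^2_t$ norm and obtain smallness by averaging over the frequency cutoff.

\section{Notations and Local Theory}\label{S:local}

\subsection{Notations}
We write $X\lesssim Y$ for $X\le CY$ and $\|\cdot\|_q$ for the norm of $L^q(\R^n)$. Put $\nu=\frac{n-2}2$, $2_*=\frac{2n}{n+2}$, and $\gamma=\frac{2(n+2)}n$. Fix a smooth radial function $0\le\chi\le1$ that equals $1$ on $B(0,1)$ and vanishes outside $B(0,2)$, and let $\chi_R=\chi(\cdot/R)$. Frequencies $M,N$ range over $2^{\mathbb Z}$. The multiplier $P_{\le N}$ has symbol $\chi_N$, and $P_N=P_{\le N}-P_{\le N/2}$. We abbreviate $v_N=P_Nv$, $v_{\le N}=P_{\le N}v$, and $v_{>N}=v-v_{\le N}$.

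On $I\times\R^n$ we use the spaces
\[
S=L^\infty_tL^2_x\cap L^2_tL^{2^*}_x,\qquad S'=L^1_tL^2_x+L^2_tL^{2_*}_x+L^{\gamma'}_{t,x},\qquad Z=L^{2(p+1)}_{t,x}.
\]
Then $S\subset L^\gamma_{t,x}$, $\|v\|_Z\lesssim\|\nb v\|_S$, and $\||v|^pz\|_{L^{\gamma'}_{t,x}}\le\|v\|_Z^p\|z\|_{L^\gamma_{t,x}}$. The Strichartz estimates \cite{KT} state that the solution of $(i\dt+\Delta)z=e$ with $z(t_0)\in L^2$ and $e\in S'$ lies in $C_tL^2_x$ and obeys
\[
\|z\|_S\lesssim\|z(t_0)\|_2+\|e\|_{S'}.
\]
We also use the refined Sobolev inequality \cite{GMO}:
\begin{equation}\label{GMO}
\|v\|_{2^*}\lesssim\|\nb v\|_2^{1-\frac2n}\Big(\sup_NN^{-\nu}\|v_N\|_\infty\Big)^{\frac2n}.
\end{equation}

To record the local conservation laws, set $j[h]=\Im(\bar h\nb h)$ and
\begin{align*}
\DD[h]&=\dt j[h]+2\nb\cdot\Re(\nb\bar h\otimes\nb h)-\tfrac12\nb\Delta|h|^2,\\
\{G,h\}&=\Re(\bar G\nb h-\bar h\nb G)=2\Re(\bar G\nb h)-\nb\Re(\bar Gh).
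\end{align*}
If $h$ is smooth in $x$ and $(i\dt+\Delta)h=G$, then
\begin{equation}\label{laws}
\dt|h|^2+2\nb\cdot j[h]=2\Im(\bar hG),\qquad \DD[h]=\{G,h\}.
\end{equation}
By mollification, the first identity holds whenever $h\in L^\infty_tH^1_\loc$ and $G\in L^\infty_tL^{2_*}_\loc$. The second holds if, in addition, $G$ is locally in $L^2_{t,x}$.

\subsection{Unconditional uniqueness and local existence}
We assume (H1) and write $u=1+v$.

\begin{lemma}\label{L:lin}
Let $I\ni t_0$ be compact. Suppose $z\in S\cap C_tL^2_x$ satisfies $|(i\dt+\Delta)z-e|\le C(1+V)|z|$, where $0\le V\in L^{(n+2)/2}_{t,x}$ or $0\le V\in C(I;L^{n/2})$. Then $\|z\|_S\lesssim\|z(t_0)\|_2+\|e\|_{S'}$. The constant depends on $C$, $|I|$, and $V$; in the first case it depends on $V$ only through its norm.
\end{lemma}

\begin{proof}
In the first case, divide $I$ into short intervals on which $V$ is small in $L^{(n+2)/2}_{t,x}$. In the second, use compactness to write $V$ as a bounded function plus one that is small in $L^\infty_tL^{n/2}_x$, and then divide $I$ into short intervals. On each piece the potential term is absorbed in the Strichartz estimate.
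\end{proof}

\begin{lemma}\label{L:lwp}
Each $u_0\in1+\dot H^1$ has a unique maximal solution. On compact subintervals of its lifespan, $\nb v\in S$ and $v$ depends continuously on $v_0$ in $C_t\dot H^1$. If $v_0\in H^1$, then $v\in C_tH^1$. If the forward lifespan $T^*$ is finite, then $\|\nb v\|_{S([0,T^*))}=\infty$.
\end{lemma}

\begin{proof}
Let $u,u'$ be solutions on a compact interval containing $0$. Apply Lemma~\ref{L:lin} to $z=\chi_R(u-u')$ with $V=|v|^p+|v'|^p$. Since $\|\nb\chi_R\|_\infty+\|\Delta\chi_R\|_n\lesssim R^{-1}$, we obtain
\begin{equation}\label{diff}
\|\chi_R(u-u')\|_S\lesssim\|\chi_R(u-u')(0)\|_2+R^{-1}\|\nb(u-u')\|_{L^\infty_tL^2_x},
\end{equation}
uniformly in $R$. As $V\in C_tL^{n/2}_x$, letting $R\to\infty$ proves unconditional uniqueness.

For existence, first let $v_0\in H^1$. Following Kato \cite{K}, we give the set
\[
\{v\in S:\ \|\nb v\|_S\le A,\ \|v\|_Z+\|\nb v\|_{L^\gamma_{t,x}}\le2\eps\}
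\]
the metric of $S$, in which it is complete. On this set,
\[
\|\nb g(u)\|_{S'}\lesssim|I|A+\eps^{p+1},\qquad\|g(u)-g(u')\|_{S'}\lesssim(|I|+\eps^p)\|v-v'\|_S.
\]
Take $A=C(1+\|\nb v_0\|_2)$ and $\eps$ small, and recall that $g(1)=0$. The Duhamel map is then a contraction once $|I|A\ll\eps$ and
\[
\|e^{it\Delta}v_0\|_Z+\|\nb e^{it\Delta}v_0\|_{L^\gamma_{t,x}}\le\eps.
\]
A single interval $I$ works for all $H^1$ data in a small $\dot H^1$ neighborhood of any given $v_0\in\dot H^1$. Approximate $v_0$ by such data. The solutions are bounded in $Z$, so by \eqref{diff} they converge in $C_tL^2_\loc$. The limit solves \eqref{NLS} and has $\nb v\in S$ and $\nb g(u)\in S'$. Hence $v\in C_t\dot H^1$.

Now let $v_k(0)\to v(0)$ in $\dot H^1$. By \eqref{diff}, every subsequence has a further subsequence with $v_k\to v$ almost everywhere on $I\times\R^n$. By Lemma~\ref{L:lin} applied to $\nb(v_k-v)$, continuity follows if
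\[
[Dg(u_k)-Dg(u)]\nb v\to0\quad\text{in }S'.
\]
On the set $\{|v_k|+|v|\le1\}$ this holds in $L^1_tL^2_x$ by dominated convergence. On its complement, $|Dg(u_k)-Dg(u)|^{\gamma'}$ is bounded in $L^{(n+4)/4}_{t,x}$ and tends to zero almost everywhere, hence weakly. It is paired with the fixed function $|\nb v|^{\gamma'}\in L^{(n+4)/n}_{t,x}$, which proves the claim. Finitely many such steps cover any compact subinterval of the lifespan.

Finally, if $\nb v\in S([0,T^*))$ with $T^*<\infty$, then $\nb g(u)\in S'([0,T^*))$. So $v(t)$ converges in $\dot H^1$ as $t\uparrow T^*$, and the solution extends.
\end{proof}

Since $v\in Z$ on compact intervals, $g(u)$ is locally in $L^2_{t,x}$. Thus \eqref{laws} gives
\begin{equation}\label{cons}
\dt|u|^2+2\nb\cdot j[u]=0,\qquad\DD[u]=-\nb\Pi(|u|^2).
\end{equation}

\subsection{The energy space and energy estimates}
Write $\rho=|u|^2$ and let $\Theta(\rho)=(\sqrt{1+\rho}-\sqrt2)^2$, which is comparable to $(\sqrt\rho-1)^2$.

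\begin{lemma}\label{L:energy}
Theorem~\ref{T:main}\textup{(iii)} holds on every compact subinterval of the lifespan.
\end{lemma}

\begin{proof}
The map $z\mapsto\Theta'(|z|^2)z$ is Lipschitz, so we may pair the equation locally with $\Theta'(\rho)u$. This gives
\[
\dt\Theta(\rho)+2\nb\cdot(\Theta'(\rho)j[u])=2\Theta''(\rho)\nb\rho\cdot j[u].
\]
Here $|\Theta'(\rho)j[u]|\le\Theta(\rho)^{1/2}|\nb u|$, and the right side is a quadratic form in $\nb u$ whose coefficients are bounded continuous functions of $u$. Testing with $\chi_R^2$ bounds $\int\chi_R^2\Theta(\rho)\,dx$ uniformly in $R\geq 1$. Letting $R\to\infty$,
\begin{equation}\label{theta}
\int\Theta(\rho(t))\,dx=\int\Theta(\rho(0))\,dx+2\int_0^t\!\!\int\Theta''(\rho)\nb\rho\cdot j[u]\,dx\,ds.
\end{equation}
By the generalized dominated convergence theorem, convergence in $\EE$ is equivalent to convergence in $1+\dot H^1$ together with convergence of $\int\Theta(\rho)\,dx$. So \eqref{theta} and Lemma~\ref{L:lwp} show that $(t,u_0)\mapsto u(t)$ is continuous in $\EE$.

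Since $|g(u)|\lesssim||u|-1|+|v|^{p+1}$, the map $g:\EE\to L^2+L^{2_*}$ is continuous. Hence $\dt v_{\le N}\in C_tL^2_x$, with continuous dependence on the data. This proves the claims about $u-u_0$.

Let $D_N=g(1+v_{\le N})-P_{\le N}g(u)$. Then
\[
\frac d{dt}\HH(1+v_{\le N})=2\Re\int\overline{D_N}\,\big(i\Delta v_{\le N}-iP_{\le N}g(u)\big)\,dx.
\]
We have $g(u)\in L^2_{t,x}$, and $D_N\to0$ in $L^2_{t,x}$ as $N\to\infty$. Moreover $\nb D_N$ is bounded in $L^2_{t,x}+L^{\gamma'}_{t,x}$, so it tends to zero weakly there, while $\nb v_{\le N}\to\nb v$ in $L^2_{t,x}\cap L^\gamma_{t,x}$. Integrating in time and letting $N\to\infty$ shows that $\HH$ is conserved.
\end{proof}

The Hamiltonian need not be coercive, and it need not be finite on $1+\dot H^1$. The next lemma is a variant of the modified energy argument in \cite[\S4]{KOPV}.

\begin{lemma}\label{L:apriori}
Assume \textup{(H1)} and \textup{(H2)}. If $\|\nb u_0\|_2\le E$, then $\|\nb u(t)\|_2\le Ce^{C|t|}$ throughout the lifespan, with $C=C(n,f,E)$.
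\end{lemma}

\begin{proof}
By continuous dependence we may assume $v_0\in H^1$. Use Bernstein's inequality to choose $N=N(E)$ with $\|P_{\le N}v_0\|_\infty\le\frac14$, and put $\sigma=|1+P_{\le N}v_0|^2$. Then $\frac12\le\sigma\le2$ and $\|\nb\sigma\|_2+\|\nb\sigma\|_n\le C(E)$. Let $\Psi=F+K\Theta$. For $K$ large,
\[
0\le\Psi(\rho)-\Psi(\sigma)-\Psi'(\sigma)(\rho-\sigma)\lesssim|\sqrt\rho-\sqrt\sigma|^2+|\sqrt\rho-\sqrt\sigma|^{2^*}.
\]
Indeed, the contribution of $\Theta$ is comparable to $|\sqrt\rho-\sqrt\sigma|^2$. That of $F$ is controlled by Taylor's theorem when $\frac14\le\rho\le4$, and by (H1) and (H2) otherwise. Therefore
\[
Y(t)=\int|\nb u|^2+\Psi(\rho)-\Psi(\sigma)-\Psi'(\sigma)(\rho-\sigma)\,dx
\]
satisfies $Y(t)\ge\|\nb u(t)\|_2^2$. Also $Y(0)\le C(E)$, since $|\sqrt{\rho(0)}-\sqrt\sigma|\le|v_0-P_{\le N}v_0|$. By conservation of $\HH$, \eqref{theta}, and \eqref{cons},
\[
Y'=2\int\big(K\Theta''(\rho)\nb\rho-\Psi''(\sigma)\nb\sigma\big)\cdot j[u]\,dx.
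\]
Thus
\[
|Y'|\lesssim\|\nb u\|_2^2+\big(\|\nb\sigma\|_2+\|\nb\sigma\|_n\|v\|_{2^*}\big)\|\nb u\|_2\le C(E)(1+Y),
\]
and Gronwall's inequality applies.
\end{proof}

\section{Solutions without Radiation}\label{S:rigid}

Fix $E,\Lambda>0$. In this section implicit constants may depend on $n,E,\Lambda$, and $\fg:\C\to\C$ is any function such that
\begin{equation}\label{lip}
\fg(0)=0,\qquad|\fg(z)-\fg(z')|\le\Lambda(|z|^p+|z'|^p)|z-z'|.
\end{equation}

\subsection{Estimates at a fixed time}
Define
\[
\al=\min\Big\{\frac12,\frac pn\Big\},\qquad\frac1r=\frac12-\frac{1+\al}n,\qquad\frac1m=\frac12-\frac{1-\al}n,\qquad q_0=(p+1)r'.
\]
Thus $\al=\frac12$ for $n=3,4$, and $r=\infty$ for $n=3$. We have $\frac2n+\frac1m=\frac1{r'}$ and $2<m,q_0<2^*<r$. Set
\[
\theta=\frac{1-\al}{1+\al},\qquad\kappa=\min\Big\{\frac{2p}n+\theta-1,\ \frac{p-2\al}{1+\al}\Big\}.
\]
Since $\al\le p/n$, we have $\kappa>0$. The dispersive and Bernstein inequalities give
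\begin{equation}\label{disp}
\|e^{it\Delta}G_N\|_r\lesssim N^{2\al}k_N(t)\|G_N\|_{r'},\qquad k_N(t)=N^2(1+N^2|t|)^{-1-\al}.
\end{equation}

For $W\in\dot H^1$ with $\|\nb W\|_2\le E$, define
\[
c_M(W)=M^{-\al}\|W_M\|_r,\qquad\Gamma_N(W)=\sup_M\frac{c_M(W)}{(M+N)^\al}.
\]
In $\Gamma_N$ we also allow $N=0$. Note the scaling relation $c_M(N^{-\nu}W(\cdot/N))=c_{MN}(W)$. By Bernstein's inequality,
\[
M^{-\nu}\|W_M\|_\infty\lesssim c_M\lesssim\|\nb W_M\|_2\lesssim1.
\]
Hence \eqref{GMO} gives
\begin{equation}\label{refined}
\|W_{\le N}\|_{2^*}\lesssim\sup_{M\le N}c_M^{2/n},\qquad\|W_{>N}\|_{2^*}\lesssim\sup_{M>N}c_M^{2/n}.
\end{equation}
Interpolation with $\|W_M\|_2\lesssim M^{-1}$ yields
\begin{equation}\label{interp}
\|W_M\|_q\lesssim M^{d-1}c_M^{d/(1+\al)},\qquad d=n\big(\tfrac12-\tfrac1q\big),\quad2\le q\le r.
\end{equation}
For $q=m$ we have $d=1-\al$, and for $q=q_0$ we have $d=1-\frac\al{p+1}$. Therefore
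\begin{equation}\label{interp2}
\|W_M\|_m\lesssim M^{-\al}c_M^\theta,\qquad\|W_M\|_{q_0}^{p+1}\lesssim M^{-\al}c_M^{1+\kappa}.
\end{equation}

The interaction Morawetz inequality will control the quantity
\[
Q(W)=\int|W|^4\,dx\quad(n=3),\qquad Q(W)=\iint\frac{|W(x)|^2|W(y)|^2}{|x-y|^3}\,dx\,dy\quad(n\ge4).
\]

\begin{lemma}\label{L:bubble}
For each $\eps>0$ there are $a,R_0>0$ with the following property. If $\|\nb W\|_2\le E$ and $c_M(W)\ge\eps$, then $\|W\|_{L^2(B(x_0,R_0/M))}\ge a/M$ for some $x_0$. In particular, $Q(W)\gtrsim_\eps M^{-1}$.
\end{lemma}

\begin{proof}
Rescale to $M=1$. Interpolating $L^r$ between $L^2$ and $L^\infty$, we find $x_0$ with $|P_1W(x_0)|\gtrsim_\eps1$. Write $P_1W(x_0)$ as a convolution. Since $\|W\|_{2^*}\lesssim1$, the region outside $B(x_0,R_0)$ contributes at most half of this lower bound when $R_0$ is large. Cauchy--Schwarz on the ball gives the first claim. For the second, restrict the integrals defining $Q$ to the ball.
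\end{proof}

\begin{lemma}\label{L:nonlin}
If $\|\nb W\|_2\le E$, then
\begin{equation}\label{NL0}
\|P_N\fg(W)\|_{r'}\lesssim N^{-\al}.
\end{equation}
Suppose also that $c_M(W)\le\eta\le1$ for all $M<1/\ld$, where $0\le\ld<\infty$. Then, uniformly in $\eta$ and $\ld$,
\begin{align}
\|P_N\fg(W)\|_{r'}&\lesssim\ld^\al+\eta^\kappa\Gamma_N(W),\label{NL1}\\
\|\fg(W)\|_{r'}\lesssim\|W\|_{q_0}^{p+1}&\lesssim\ld^\al+\eta^\kappa\Gamma_0(W).\label{NL2}
\end{align}
\end{lemma}

\begin{proof}
Let $l=W_{\le N}$ and $h=W_{>N}$. We estimate $P_N\fg(l)$ through $N^{-1}\nb\fg(l)$, and $\fg(W)-\fg(l)$ by \eqref{lip}. This gives
\begin{equation}\label{split}
\|P_N\fg(W)\|_{r'}\lesssim\|l\|_{2^*}^p\big(N^{-1}\|\nb l\|_m+\|h\|_m\big)+\|h\|_{q_0}^{p+1}.
\end{equation}
Summing \eqref{interp2} with $c_M\lesssim1$ proves \eqref{NL0}, and hence \eqref{NL1} when $N\ge1/\ld$.

Let $N<1/\ld$ and write $\Gamma=\Gamma_N(W)$. By \eqref{interp2}, the frequencies $M\ge1/\ld$ contribute $O(\ld^\al)$ to \eqref{split}. At all other frequencies, $c_M\le\min\{\eta,\Gamma(M+N)^\al\}$. So \eqref{refined} and \eqref{interp2} give
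\begin{gather*}
\|l\|_{2^*}^p\lesssim\min\{\eta,\Gamma N^\al\}^{2p/n}\le\eta^\kappa(\Gamma N^\al)^{1-\theta},\\
N^{-1}\|\nb l\|_m+\sum_{N<M<1/\ld}\|W_M\|_m\lesssim N^{-\al}(\Gamma N^\al)^\theta.
\end{gather*}
The product of these bounds is $\eta^\kappa\Gamma$. Next,
\[
\sum_{N<M<1/\ld}\|W_M\|_{q_0}\lesssim\sum_M\big(M^{-\al}\min\{\eta,\Gamma M^\al\}^{1+\kappa}\big)^{\frac1{p+1}}\lesssim(\eta^\kappa\Gamma)^{\frac1{p+1}},
\]
because the terms decay geometrically on both sides of $M^\al=\eta/\Gamma$. This proves \eqref{NL1}. The last display remains valid for $N=0$, which proves \eqref{NL2}.
\end{proof}

\subsection{Decay at low frequencies}

\begin{definition}\label{D:nr}
Let $I=(-\infty,0]$ or $I=\R$. Let $U\in C(I;L^2_\loc)$ satisfy $U(t)\in\dot H^1$ and $\|\nb U(t)\|_2\le E$ for all $t$, and suppose $(i\dt+\Delta)U=G:=\fg(U)$ in the sense of distributions. We call $U$ \emph{nonradiative} if
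\begin{equation}\label{duh}
U_N(t)=i\int_t^{T}e^{i(t-s)\Delta}G_N(s)\,ds
\end{equation}
for all $N$, all $t\in I$, and each infinite endpoint $T$ of $I$.
\end{definition}

The integral converges absolutely in $L^r$, by \eqref{disp} and \eqref{NL0}.

\begin{lemma}\label{L:decay}
Let $\eta=\eta(n,E,\Lambda)$ be sufficiently small. If $U$ is nonradiative and $c_M(U(t))\le\eta$ for all $t\in I$ and $M<1/\ld$, then
\[
\sup_t\big(\Gamma_0(U(t))+\|U(t)\|_{q_0}^{p+1}\big)\lesssim\ld^\al.
\]
In particular, $U=0$ if $c_M(U(t))\le\eta$ for all $t$ and all $M$.
\end{lemma}

\begin{proof}
For $N>0$, the number $\bar\Gamma_N=\sup_t\Gamma_N(U(t))\lesssim N^{-\al}$ is finite. By \eqref{duh}, \eqref{disp}, and \eqref{NL1},
\[
c_M(U(t))\lesssim M^\al(\ld^\al+\eta^\kappa\bar\Gamma_M).
\]
The definition of $\Gamma$ gives $M^\al\bar\Gamma_M\le(M+N)^\al\bar\Gamma_N$. Hence $\bar\Gamma_N\lesssim\ld^\al+\eta^\kappa\bar\Gamma_N$. Absorb the last term, let $N\to0$, and apply \eqref{NL2}.
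\end{proof}

\subsection{An interaction Morawetz inequality}
A \emph{positive stress} is a measure $\mu$ on $\R\times\R^n$ with values in the nonnegative symmetric matrices and with finite mass on $J\times\R^n$ for every bounded interval $J$. Let $\omega(x)=x/|x|$. Convolutions with $\omega$ are taken componentwise.

\begin{lemma}\label{L:mor}
Let $h\in L^\infty(\R;H^1)$ with $\|\nb h(t)\|_2\le E$. Suppose that
\[
\dt|h|^2+2\nb\cdot j[h]=e_0,\qquad\DD[h]=-\nb\cdot\mu+e_1+\nb e_2,
\]
where $\mu$ is a positive stress and $e_0,e_1,e_2\in L^\infty_tL^1_x$. Then, for every bounded interval $J$,
\[
\int_JQ(h)\,dt\lesssim\|h\|_{L^\infty_tL^2_x}^3+\int_J\|h\|_2\big(\|\omega*e_0\|_\infty+\|e_2\|_1\big)+\|h\|_2^2\|\omega*e_1\|_\infty\,dt.
\]
\end{lemma}

\begin{proof}
Let $b$ be the convolution of $|x|$ with a nonnegative radial mollifier. Then $b$ is even and convex, and its derivatives of positive order are bounded. The field $X=\nb b*|h|^2$ is bounded with all its spatial derivatives and is Lipschitz in time. All densities in the momentum equation have finite mass on bounded time intervals. We may therefore test that equation with $X$ times a cutoff in time.

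Write $j=j[h]$ and $\mathcal I(t)=\int X\cdot j\,dx$, so that $|\mathcal I|\lesssim\|h\|_2^3$. With the derivatives of $b$ evaluated at $x-y$, we find, in the sense of distributions in $t$,
\begin{align*}
\mathcal I'={}&2\iint b_{ik}\Big(|h(y)|^2\Re(\partial_i\bar h\,\partial_kh)(x)-j_i(x)j_k(y)\Big)\,dx\,dy+\int\nb X:d\mu\\
&-\frac12\iint\Delta^2b\,|h(x)|^2|h(y)|^2\,dx\,dy\\
&+\int(\nb b*e_0)\cdot j+X\cdot e_1-(\nb\cdot X)e_2\,dx.
\end{align*}
The first term is nonnegative, by Cauchy--Schwarz for the form $b_{ik}$ and symmetry in $x,y$. The second is nonnegative because $\nb X$ and $\mu$ are. Hardy's inequality gives $\|\nb\cdot X\|_\infty\lesssim\|h\|_2\|\nb h\|_2$, so the last line is bounded by the error terms in the statement.

Finally, $-\Delta^2|x|$ is a positive multiple of the Dirac mass when $n=3$, and of $|x|^{-3}$ when $n\ge4$. Integrate in time and remove the mollifier by Fatou's lemma.
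\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{P:rigid}
Let $\eta=\eta(n,E,\Lambda)$ be sufficiently small, and suppose $\Im(\bar z\fg(z))=0$ for all $z$. Let $U$ be nonradiative on $\R$, with $c_M(U(t))\le\eta$ for all $t$ and all $M<1$. If $\DD[U]=-\nb\cdot\mu$ for a positive stress $\mu$, then $U=0$.
\end{proposition}

\begin{proof}
It suffices to prove
\begin{equation}\label{goal}
U\in L^\infty_tH^1_x\qquad\text{and}\qquad\|U(t)\|_2\to0\quad\text{as }t\to\infty.
\end{equation}
Indeed, then $\dt U\in L^\infty_tH^{-1}_x$, and $\Im(\bar UG)=0$ shows that $\|U(t)\|_2$ is constant. By Lemma~\ref{L:decay} we already know that $U\in L^\infty_tL^{q_0}_x$.

\smallskip
\noindent\textbf{Case 1: $n=3,4$.} Here $\al=\frac12$. Put $\phi(t)=\|G(t)\|_{r'}$, a bounded function, and let $\phi^*$ be its Hardy--Littlewood maximal function. Let
\[
\ld(t)=\sup\{1/M:c_M(U(t))>\eta\}\in[0,1],
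\]
with $\ld(t)=0$ if the set is empty. By \eqref{duh} and \eqref{disp},
\begin{equation}\label{max}
\|U_M(t)\|_r\lesssim M\phi^*(t)\qquad\text{for all }M.
\end{equation}
That is, $\Gamma_0(U(t))\lesssim\phi^*(t)$. So \eqref{NL2} gives $\phi\lesssim\ld^{1/2}+\eta^\kappa\phi^*$.

For $T>0$, set
\[
\|\phi\|_{(T)}=\sup_{|J|=T}\|\phi\|_{L^2(J)},\qquad K_T=\sup_{|J|=T}\int_J\ld\,dt.
\]
Both are finite. We have $\|\phi^*\|_{(T)}\lesssim\|\phi\|_{(T)}$ uniformly in $T$. Indeed, averages over intervals shorter than $T$ are handled by the $L^2$ maximal inequality, and longer averages are $O(T^{-1/2}\|\phi\|_{(T)})$. For small $\eta$ it follows that
\begin{equation}\label{uloc}
\|\phi^*\|_{(T)}^2\lesssim K_T.
\end{equation}
We now regard $\eta$ as fixed and allow constants to depend on it.

Let $N\le\frac14$, $l=U_{\le N}$, and $h=U_{>N}$. Since $\Im(\bar UG)=0$, the first identity in \eqref{laws} gives the mass equation for $h$ with
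\[
e_0=-2\Im(\bar lG+\bar hG_{\le N}).
\]
As $l$ is smooth in $x$, we may polarize the second identity in \eqref{laws} to get $\DD[U]-\DD[h]=\{G,l\}+\{G_{\le N},h\}$. Thus Lemma~\ref{L:mor} applies with
\[
e_1=-2\Re(\bar G\nb l)-\Re(\overline{G_{\le N}}\nb h-\bar h\nb G_{\le N}),\qquad e_2=\Re(\bar Gl).
\]
We claim that, for almost every $t$,
\begin{equation}\label{errors}
\|\omega*e_0\|_\infty+\|e_2\|_1+N^{-1}\|\omega*e_1\|_\infty\lesssim N(\phi^*)^2.
\end{equation}

By \eqref{max}, $\|l\|_r\lesssim N\phi^*$ and $\|\nb l\|_r\lesssim N^2\phi^*$. H\"older's inequality therefore bounds the terms containing $l$ in $L^1_x$, which suffices because $|\omega|\le1$. In the remaining terms write $h=\sum_{M>N}U_M$. The pieces with $M\le16N$ are bounded in the same way.

For $M>16N$, the product $\overline{U_M}G_{\le N}$ has Fourier support in $|\xi|\sim M$. We may thus replace $\omega$ by a smooth frequency localization to this region. By homogeneity, that localization equals $\psi(Mx)$ for a fixed Schwartz function $\psi$. Hence
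\[
\|\omega*(\overline{U_M}G_{\le N})\|_\infty\lesssim M^{-n/r'}\|U_M\|_r\|G_{\le N}\|_\infty\lesssim M(N/M)^{n/r'}(\phi^*)^2.
\]
A derivative on either factor costs at most $CM$. Since $n/r'=\frac{n+3}2\ge3$, the sums over $M$ converge and give \eqref{errors}.

If $\ld(t)>0$, then $M=1/\ld(t)\ge4N$, so $c_M(h(t))=c_M(U(t))>\eta$. Lemma~\ref{L:bubble} then gives $Q(h(t))\gtrsim\ld(t)$. Using $\|h\|_2\lesssim N^{-1}$, we deduce from Lemma~\ref{L:mor} and \eqref{errors} that
\[
\int_J\ld\,dt\lesssim N^{-3}+\int_JN\|U_{>N}(t)\|_2\,\phi^*(t)^2\,dt.
\]
We average this over $N=2^{-2},\dots,2^{-L-1}$. By Plancherel, $\sum_NN^2\|U_{>N}(t)\|_2^2\lesssim1$. So the average of $N\|U_{>N}(t)\|_2$ is $O(L^{-1/2})$ at every time. With \eqref{uloc} we obtain
\[
K_T\lesssim2^{3L}+L^{-1/2}K_T.
\]
Taking $L$ large bounds $K_T$ independently of $T$. By \eqref{uloc}, $\phi\in L^2(\R)$.

Now \eqref{duh}, the endpoint Strichartz estimate, and Bernstein's inequality give
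\[
\|U_N(t)\|_2\lesssim\|G_N\|_{L^2([t,\infty);L^{2_*})}\lesssim N^{1/2}\|\phi\|_{L^2([t,\infty))}.
\]
Together with $\|U_N(t)\|_2\lesssim N^{-1}$, this proves \eqref{goal}.

\smallskip
\noindent\textbf{Case 2: $n\ge5$.} Choose $q\in[q_0,2^*)$ so close to $2^*$ that $p/q\le\frac12$ and $np/q=2+\delta$ with $0<\delta<1$. Then $U\in L^\infty_tL^q_x$. Put $\frac1\ell=\frac12+\frac pq$. The splitting used for \eqref{split} gives
\begin{equation}\label{Gl}
\|G_N(t)\|_\ell\lesssim\|U(t)\|_q^p\,\Omega_N,\qquad\Omega_N=\sup_t\big(N^{-1}\|\nb U_{\le N}\|_2+\|U_{>N}\|_2\big).
\end{equation}
For finite $T$, the right side of \eqref{duh} equals $U_N(t)-e^{i(t-T)\Delta}U_N(T)$. It is therefore bounded in $L^2$, and it converges weakly in $L^2$ to $U_N(t)$ as $T\to\pm\infty$. We pair the forward and backward integrals and take these two limits successively. The $L^\ell\to L^{\ell'}$ dispersive estimate and Bernstein's inequality yield
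\begin{equation}\label{double}
\|U_N(t)\|_2^2\lesssim\int_0^\infty\!\!\int_0^\infty\frac{N^{4+2\delta}\,\|G_N(t+s)\|_\ell\,\|G_N(t-s')\|_\ell}{(1+N^2(s+s'))^{2+\delta}}\,ds\,ds'.
\end{equation}
Hence $\sup_t\|U_N(t)\|_2\lesssim N^\delta\Omega_N$.

Initially $\Omega_N\lesssim N^{-1}$. If $\sup_t\|U_N\|_2\lesssim N^{-\sigma}$ for all $N\le1$, where $0<\sigma<1$, then summation gives $\Omega_N\lesssim N^{-\sigma}$ for $N\le1$. The exponent then improves by $\delta$. After finitely many steps,
\begin{equation}\label{neg}
\sup_t\|U_N(t)\|_2\lesssim\min\{N^{\delta/2},N^{-1}\}.
\end{equation}
In particular $U\in L^\infty_tH^1_x$. Lemma~\ref{L:mor}, with $h=U$ and no errors, gives $\int_\R Q(U)\,dt<\infty$.

Let $\eps>0$. As $2<q<2^*$, the $H^1$ bound makes very high and very low frequencies uniformly small in $L^q$. So if $\|U(t)\|_q\ge\eps$, then \eqref{interp} gives $c_M(U(t))\gtrsim_\eps1$ for some $M\sim_\eps1$. Lemma~\ref{L:bubble} then gives $Q(U(t))\gtrsim_\eps1$. Thus the set $\{t:\|U(t)\|_q\ge\eps\}$ has finite measure for every $\eps$. By \eqref{Gl} and \eqref{double},
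\[
\|U_N(t)\|_2^2\lesssim_N\int_0^\infty(1+s)^{-1-\delta}\|U(t+s)\|_q^p\,ds\to0\qquad\text{as }t\to\infty.
\]
With \eqref{neg}, this proves \eqref{goal}.
\end{proof}

\section{Global Well-Posedness}\label{S:global}

We prove Theorem~\ref{T:cont} by contradiction. Let $u=1+v$ be a solution with maximal forward lifespan $T^*<\infty$ and $\|\nb v(t)\|_2\le E$ on $[0,T^*)$. Since $\dt v\in L^\infty_tH^{-1}_\loc$, the function $v(t)$ has a weak limit $v(T^*)\in\dot H^1$.

Using a cutoff in $z$, write $g(1+z)=g_1(z)+g_2(z)$, where $g_1\in C^1_c(\C)$ and $g_2$ vanishes for $|z|\le1$. Then $g_1(0)=0$, and $g_2$ satisfies \eqref{lip} for some $\Lambda$. Fix a small $\eta=\eta(n,E,\Lambda)$ and abbreviate $c_M(t)=c_M(v(t))$. We call a pair $(t,M)$ with $0\le t<T^*$ \emph{active} if $c_M(t)\ge\eta$.

Because $v\in C([0,T^*);\dot H^1)$, the functions $c_M$ are equicontinuous on compact subintervals of $[0,T^*)$. They tend to zero uniformly there as $M\to\infty$.

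\subsection{Rescaled limits}

\begin{lemma}\label{L:limit}
Suppose $N_k\to\infty$ and $c_{N_k}(t_k)\ge\eps>0$. Let $I=(-\infty,0]$, or let $I=\R$ if $N_k^2(T^*-t_k)\to\infty$. There are points $x_k$ such that a subsequence of
\[
U^k(t,x)=N_k^{-\nu}v(t_k+N_k^{-2}t,\ x_k+N_k^{-1}x)
\]
converges in $C_\loc(I;L^2_\loc)$ to a nonradiative solution $U\ne0$. Its nonlinearity $\fg$ satisfies \eqref{lip} and $\Im(\bar z\fg(z))=0$. Moreover,
\begin{equation}\label{lsc}
c_M(U(t))\le\liminf_kc_{MN_k}(t_k+N_k^{-2}t).
\end{equation}
\end{lemma}

\begin{proof}
Necessarily $t_k\to T^*$, so $N_k^2t_k\to\infty$. Choose $x_k$ by Lemma~\ref{L:bubble}. Then $\|U^k(0)\|_{L^2(B(0,R_0))}\ge a$.

The function $U^k$ solves the equation with nonlinearity $g_1^k+g_2^k$, where $g_i^k(z)=N_k^{-\nu-2}g_i(N_k^\nu z)$. We have $|g_1^k(z)|\lesssim N_k^{-2}|z|$, and each $g_2^k$ satisfies \eqref{lip}. Along a subsequence, $g_2^k\to\fg$ locally uniformly. The identity $\Im(\bar zg(z))=0$ passes to the limit.

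The functions $U^k$ are bounded in $L^\infty_t\dot H^1_x$, and $\dt U^k$ is bounded in $L^\infty_tH^{-1}_\loc$. Thus a subsequence converges in $C_\loc(I;L^2_\loc)$ to some $U$ with $U(0)\ne0$. For each $t$ we have $U^k(t)\rightharpoonup U(t)$ in $\dot H^1$ and $g_2^k(U^k(t))\rightharpoonup\fg(U(t))$ in $L^{2_*}$. This gives the limiting equation and \eqref{lsc}.

It remains to prove \eqref{duh}. For $T\in\{0,T^*\}$, Duhamel's formula reads
\[
v_N(t)=i\int_t^Te^{i(t-s)\Delta}P_Ng_2(v(s))\,ds+\mathcal R_N(t),
\]
where
\[
\sup_t\|\nb\mathcal R_N(t)\|_2\le\|\nb v_N(T)\|_2+\int_0^{T^*}\|\nb P_Ng_1(v(s))\|_2\,ds.
\]
The right side tends to zero as $N\to\infty$, by dominated convergence. Apply this at frequency $MN_k$, rescale, and test against a Schwartz function. The remainder disappears in the limit. The rescaled integrand converges weakly for each $s$. By \eqref{disp} and \eqref{NL0}, it is bounded in $L^r$ by an integrable function of $s$ that does not depend on $k$. Dominated convergence gives \eqref{duh}.
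\end{proof}

\subsection{Global existence}

\begin{proof}[Proof of Theorem~\ref{T:cont}]
\textbf{Step 1: there are active pairs of arbitrarily high frequency.}
Otherwise, \eqref{refined} gives $\sup_t\|v_{>N}\|_{2^*}\lesssim\eta^{2/n}$ for some $N$. By (H1) and Bernstein's inequality, $|Dg(u)|\le C_N+C|v_{>N}|^p$. So for all $T<T^*$,
\[
\|\nb v\|_{S([0,T])}\lesssim1+C_NT^*+\eta^{2p/n}\|\nb v\|_{L^2([0,T];L^{2^*})}.
\]
For small $\eta$ this contradicts Lemma~\ref{L:lwp}.

Choose $N_0\geq1$ so that $c_M(0)<\eta$ for $M\ge N_0$. For $N\ge N_0$, let $\tau(N)\in(0,T^*)$ be the first time at which some frequency $M\ge N$ is active. Then $\tau$ is nondecreasing, and $c_M(t)\le\eta$ whenever $M\ge N$ and $t\le\tau(N)$.

\smallskip
\noindent\textbf{Step 2: the concentration cannot skip scales.}
We claim that for every $\eps>0$ there is $K_\eps$ such that
\begin{equation}\label{nogap}
c_M(t)\le\eps\qquad\text{whenever } N\ge N_0,\quad M\ge K_\eps N,\quad t\le\tau(N).
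\end{equation}
If not, there are $N_k\ge N_0$, $M_k/N_k\to\infty$, and $t_k\le\tau(N_k)$ with $c_{M_k}(t_k)>\eps$. Apply Lemma~\ref{L:limit} at $(t_k,M_k)$ with $I=(-\infty,0]$. By \eqref{lsc}, the nonzero limit has $c_M(U(t))\le\eta$ for all $M$ and $t$. This contradicts Lemma~\ref{L:decay}.

In particular, with $K=K_{\eta/2}$, each $N\ge N_0$ admits an active pair $(\tau(N),M)$ with $N\le M<KN$.

\smallskip
\noindent\textbf{Step 3: few scales are active near a given time.}
We claim that for each $L\ge2$ there are $J_L$ and $N_L$ with the following property. For any $t_0\in[0,T^*)$, at most $J_L$ frequencies $M\ge N_L$ belong to an active pair $(t,M)$ with $|t-t_0|\le LM^{-2}$.

For such a pair, Lemma~\ref{L:bubble} provides a ball $B(x_0,R_0/M)$ on which $v(t)$ has $L^2$ norm at least $a/M$. By \eqref{cons},
\[
\Big|\frac d{dt}\|\chi_R(\cdot-x_0)u(t)\|_2\Big|\lesssim R^{-1}.
\]
Take $R=R_1/M$, with $R_1=R_1(L)\ge R_0$ so large that this norm changes by at most $a/(4M)$ between $t$ and $t_0$. Since $n>2$, we have $\|\chi_R\|_2\le a/(8M)$ once $M\ge N_L$. Therefore
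\[
\int_{B(x_0,2R_1/M)}|v(t_0)|^2\,dx\ge\frac{a^2}{4M^2}.
\]
The set where $|v(t_0)|<\eps M^\nu$ contributes $O(\eps^2R_1^nM^{-2})$ to this integral. The set where $|v(t_0)|>\eps^{-1}M^\nu$ contributes $O(\eps^pM^{-2})$, because $\nu p=2$ and $\|v(t_0)\|_{2^*}\lesssim1$. For small $\eps=\eps(L)$ we conclude that
\[
\int_{\{\eps\le M^{-\nu}|v(t_0)|\le\eps^{-1}\}}|v(t_0)|^{2^*}\,dx\ge\frac{a^2\eps^p}8.
\]
As $M$ varies, each point lies in $O(\log\frac1\eps)$ of these sets. The bound on $\|v(t_0)\|_{2^*}$ proves the claim.

\smallskip
\noindent\textbf{Step 4: choice of the rescaling.}
By (H3), there are dyadic sequences $A_k,B_k,C_k,D_k$ such that $A_k$, $B_k/A_k$, $C_k/B_k$, and $D_k/C_k$ all tend to infinity, and
\begin{equation}\label{window}
\Pi(|z|^2)\ge-\delta_k|z|^{2^*}\qquad\text{for }A_k^\nu\le|z|\le D_k^\nu.
\end{equation}
Put $T_k=\tau(B_k)$. Let $\mathcal A_k$ be the set of active pairs with $t\le T_k$ and $M\ge A_k$.

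Fix $L\ge2$ and take $k$ so large that $A_k\ge\max\{N_0,N_L\}$. Call $(t,M)\in\mathcal A_k$ \emph{$L$-maximal} if there is no $(t',M')\in\mathcal A_k$ with
\[
M/L\le M'<M\qquad\text{and}\qquad|t'-t|\le LM^{-2}.
\]
Starting from any pair in $\mathcal A_k$, move to such a pair $(t',M')$ for as long as possible. Along the resulting chain $(s_i,M_i)$ the frequency at least halves at each step, so
\[
|s_i-s_0|\le L\sum_{i'<i}M_{i'}^{-2}\le LM_i^{-2}.
\]
By Step 3 the chain has at most $J_L$ terms. It therefore ends at an $L$-maximal pair with frequency in $[L^{-J_L}M_0,M_0]$.

By Step 2, for every $N\in[A_k,B_k]$ there is thus an $L$-maximal pair with frequency in $[L^{-J_L}N,KN)$. Since $B_k/A_k\to\infty$, the number of distinct frequencies $M\ge LA_k$ of $L$-maximal pairs tends to infinity with $k$. By Step 3 with $t_0=T_k$, at most $J_L$ of them belong to an active pair with $|T_k-t|\le LM^{-2}$. So for large $k$ there is an $L$-maximal pair with $M\ge LA_k$ and $M^2(T_k-t)>L$.

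Passing to a diagonal subsequence, we obtain $L_k\to\infty$ and $L_k$-maximal pairs $(t_k,N_k)\in\mathcal A_k$ such that
\begin{equation}\label{choice}
N_k\ge L_kA_k,\qquad N_k^2(T_k-t_k)>L_k.
\end{equation}
Apply Lemma~\ref{L:limit} to these pairs with $I=\R$, and call the limit $U$. For fixed $t$ and $M<1$, maximality and \eqref{choice} show that $(t_k+N_k^{-2}t,MN_k)$ is not active when $k$ is large. Hence \eqref{lsc} gives $c_M(U(t))\le\eta$ for all $t$ and all $M<1$.

\smallskip
\noindent\textbf{Step 5: the limiting stress is positive.}
By \eqref{cons}, the function $u^k=N_k^{-\nu}+U^k$ satisfies
\[
\DD[u^k]=-\nb\Pi_k,\qquad\Pi_k=N_k^{-n}\,\Pi(N_k^{2\nu}|u^k|^2).
\]
Condition (H1) gives $|\Pi_k|\lesssim N_k^{-n}+|U^k|^{2^*}$. Along a subsequence, $\Pi_k$ therefore converges locally weakly to a measure $\Pi_\infty$ with $|\Pi_\infty|(J\times\R^n)\lesssim|J|$.

We show that $\Pi_\infty\ge0$. By \eqref{choice}, any bounded interval of rescaled times corresponds to times before $T_k$ when $k$ is large. We distinguish three regions according to the size of the original solution $u$.
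\begin{itemize}
\item Where $|u|<A_k^\nu$, we have $|\Pi_k|\lesssim(A_k/N_k)^n\to0$.
\item Where $A_k^\nu\le|u|\le D_k^\nu$, \eqref{window} gives $\Pi_k\ge-\delta_k|u^k|^{2^*}$. The right side tends to zero in $L^1_\loc$.
\item Where $|u|>D_k^\nu$, we have $|v|\lesssim|v_{>C_k}|$, because $\|1+v_{\le C_k}\|_\infty\lesssim C_k^\nu=o(D_k^\nu)$. At each time, the integral of $|\Pi_k|$ over this region is thus $O(\|v_{>C_k}\|_{2^*}^{2^*})$. This tends to zero uniformly on $[0,T_k]$, by \eqref{nogap} with $N=B_k$ and \eqref{refined}.
\end{itemize}
Hence $\Pi_\infty$ is nonnegative.

Since $u^k\to U$ strongly and $\nb u^k\rightharpoonup\nb U$ weakly in $L^2_\loc$, both $|u^k|^2$ and $j[u^k]$ converge in the sense of distributions to the corresponding quantities for $U$. Along a further subsequence,
\[
\Re(\nb\overline{u^k}\otimes\nb u^k)\rightharpoonup\Re(\nb\bar U\otimes\nb U)+\mu'.
\]
By weak lower semicontinuity and the bound on $\nb u^k$, the defect $\mu'$ is a positive stress. Therefore $\DD[U]=-\nb\cdot\mu$ with the positive stress $\mu=2\mu'+\Pi_\infty\mathrm{Id}$.

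Proposition~\ref{P:rigid} now gives $U=0$, whereas $U\ne0$ by Lemma~\ref{L:limit}. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:apriori}, $\|\nb u(t)\|_2$ is bounded on every bounded part of the lifespan. Theorem~\ref{T:cont} and the symmetry $u(t)\mapsto\bar u(-t)$ show that the maximal solution is global. The remaining claims in (i) and (ii) are contained in Lemmas~\ref{L:lwp} and~\ref{L:apriori}, and (iii) is Lemma~\ref{L:energy}.
\end{proof}

\end{document}
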